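\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\EE{\mathbb{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cV{\mathcal{V}}
\newcommand\cA{\mathcal{A}}
\newcommand\lr{\leftrightarrow}
\newcommand\off{\text{ off }}
\def\jap#1{\langle #1\rangle}

\begin{document}
\title[Percolation with an inverse square perturbation]{The percolation threshold for inverse square perturbations of the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study independent bond percolation on $\ZZ^d$ in which an edge at distance $r$ from the origin is open with probability
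$$p_c+\frac{\kappa+o(1)}{\beta r^{2}}.$$
The lattice is nearest-neighbour with $d\geq 11$, or sufficiently spread out with $d>6$, and $\beta$ is a constant defined in terms of critical percolation. This is the borderline case of the inhomogeneous percolation problem of Chayes, Chayes and Durrett.

We determine the exact threshold: there is no infinite cluster for $\kappa<2(d-4)$, and there is one for $\kappa>2(d-4)$. For
$$2(d-4)<\kappa<\Big(\frac{d-2}{2}\Big)^2$$
there are infinitely many infinite clusters. We also compute the one-arm and volume exponents, which vary continuously with $\kappa$. The perturbation may depend on the direction.
\end{abstract}

\maketitle

\section{Introduction}

In Bernoulli bond percolation on $\ZZ^d$ the edges are open independently with probability $p$, and an infinite open cluster appears when $p$ passes a critical value $p_c$. Here we let the probability depend on the edge. We take $p_e=p_c+f(x_e)$, where $x_e$ is the midpoint of $e$ and $f\geq0$ tends to zero at infinity. The problem is to decide which functions $f$ produce an infinite cluster. It goes back to J.~T. Chayes, L. Chayes and R. Durrett, who treated the plane.

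\begin{theorem}[\cite{CCD}]
Let $d=2$, assume that the correlation length exponent $\nu$ exists, and let $f(x)=|x|^{-\lambda}$ for large $x$. Then there is an infinite cluster if $\lambda<1/\nu$, and there is none if $\lambda>1/\nu$.
\end{theorem}

In the borderline planar case the outcome is decided by iterated logarithmic corrections \cite{CN}. We solve the problem in high dimensions, where $\nu=1/2$, and find that the transition occurs at a finite multiple of $|x|^{-2}$.

Throughout, $x\sim y$ means $0<\|x-y\|_1\leq L$, and these pairs are the edges. We assume that either $L=1$ and $d\geq11$, or $d>6$ and $L$ is sufficiently large. In \eqref{beta} we define a constant $\beta\in(0,\infty)$ which depends only on $d$ and $L$. Let $V>0$ be a smooth function on $\mathbb S^{d-1}$, and suppose that
\begin{equation}\label{model}
p_c\leq p_e\leq 1,\qquad p_e=p_c+\frac{V(x_e/|x_e|)+o(1)}{\beta|x_e|^2}\quad\text{as }x_e\to\infty.
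\end{equation}
Let $\kappa>0$ be the largest eigenvalue of $\Delta_{\mathbb S^{d-1}}+V$, with the sign convention $\Delta\leq0$. We write $\cC(x)$ for the open cluster of $x$, and $\Lambda_r=[-r,r]^d\cap\ZZ^d$. The following is our main theorem.

\begin{theorem}\label{main}
Let the edges be open independently with probabilities satisfying \eqref{model}.
\begin{enumerate}
\item[\rm(i)] If $\kappa<2(d-4)$, then almost surely there is no infinite cluster.
\item[\rm(ii)] If $\kappa>2(d-4)$, then almost surely there is an infinite cluster. The expected number of vertices of $\Lambda_r$ in infinite clusters is $r^{d-2+o(1)}$.
\item[\rm(iii)] If $2(d-4)<\kappa<(\frac{d-2}{2})^2$, then almost surely there are infinitely many infinite clusters.
\end{enumerate}
\end{theorem}

\begin{remark}
The interval in (iii) has length $(d-6)^2/4$, and its upper end is the constant in Hardy's inequality. For constant $p$ there is never more than one infinite cluster \cite{AKN}. Part (iii) shows that uniqueness can fail when $p_e$ is a decreasing function of $|x_e|$ and exceeds $p_c$ on every edge.
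\end{remark}

\begin{remark}
We do not decide the case $\kappa=2(d-4)$, where the $o(1)$ term should matter. We expect a unique infinite cluster for $\kappa>(\frac{d-2}2)^2$, but do not prove this.
\end{remark}

Below Hardy's constant we can also compute exponents.

\begin{theorem}\label{exponents}
Suppose that \eqref{model} holds with $\kappa<(\frac{d-2}2)^2$, and put
\begin{equation}\label{alpha}
\alpha=\frac{d-2}{2}-\sqrt{\Big(\frac{d-2}{2}\Big)^2-\kappa}.
\end{equation}
Then, as $r\to\infty$,
$$\EE|\cC(0)\cap\Lambda_r|=r^{2+\alpha+o(1)},\qquad \PP(0\lr\Lambda_r^c)=r^{-\max(2-\alpha,0)+o(1)}.$$
\end{theorem}

If $V$ is constant then $\kappa=V$. For pure powers we therefore obtain the following.

\begin{corollary}\label{powers}
Let $p_e=\min(1,p_c+c|x_e|^{-\lambda})$ with $c,\lambda>0$. Almost surely there is an infinite cluster if $\lambda<2$, or if $\lambda=2$ and $c>2(d-4)/\beta$. There is none if $\lambda>2$, or if $\lambda=2$ and $c<2(d-4)/\beta$.
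\end{corollary}

\subsection{Strategy of the proof}
We view the model as critical percolation together with a sparse set of extra edges. A connection is then a chain of distinct critical clusters joined by extra edges. Keeping two consecutive clusters distinct costs a constant factor, which can be read off from the incipient infinite cluster. With this factor included, the sum over chains becomes the Born series of the Schr\"odinger operator
$$H=-\Delta-\cV,\qquad \cV(x)=V(x/|x|)\,|x|^{-2}.$$
The equation $Hh=0$ has a positive solution of degree $-\alpha$. Accordingly, the expected number of first exits from $\Lambda_r$ is about $r^\alpha$. Each exit continues for a further distance $r$ with probability about $r^{-2}$. So the threshold is at $\alpha=2$, that is, $\kappa=2(d-4)$.

In Section~\ref{sec:upper} we prove the upper bound on the two-point function. The constant per extra edge has to be asymptotically exact for chains of every length. We achieve this by erasing loops from the chain before applying the BK inequality.

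In Section~\ref{sec:lower} we show that rescaled limits of connection functions are supersolutions of $H$. A nonzero supersolution cannot be much smaller than $|x|^{-\alpha}$ at the origin. This gives a bound on ratios of connection functions which is uniform in the distance to the target, and the second moment method then produces infinite clusters.

\subsection{Relation to previous work}
Apart from the planar results \cite{CCD,CN}, we know of no determination of the threshold for this problem. Continuously varying exponents caused by a borderline inhomogeneity were found in the planar Ising model by Hilhorst and van Leeuwen \cite{HvL}. For measure-valued branching processes, the relation of local and global survival to a Schr\"odinger operator is studied in \cite{EP}. A phase with infinitely many infinite clusters was found by Grimmett and Newman \cite{GN} on the product of a tree and a line.

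Homogeneous percolation slightly above $p_c$ in high dimensions is the subject of the recent papers \cite{GHL,SS}. The device of cutting a path at edges that are closed at $p_c$ is standard, and is used for instance in \cite{SS}. Combined with the BK inequality alone, it loses a constant factor at each such edge, and so cannot locate the threshold in Theorem~\ref{main}.

We rely on four results about critical percolation. They are the two-point asymptotics \cite{HHS,Ha,FH}, the one-arm bound of Kozma and Nachmias \cite{KN}, the half-space bound of Panis and Schapira \cite{PS}, which builds on \cite{CH}, and the robust construction of the incipient infinite cluster by Chatterjee, Chinmay, Hanson and Sosoe \cite{CCHS}. Local factors similar to our constant $\gamma$ occur at the branch points of critical $k$-point functions \cite{CCHS2,BH}. Our use of tree graphs and of the triangle diagram follows Aizenman and Newman \cite{AN}.

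\section{Review of critical percolation and the incipient infinite cluster}

\subsection{Notation and basic estimates}
Put $\jap x=1+|x|$, $g(x)=\jap x^{2-d}$ and $\Lambda_r(x)=x+\Lambda_r$. For a box $B$, let $\partial B$ be the set of its vertices having a neighbour outside $B$. Paths are self-avoiding. A connection is \emph{off} $K$ if it uses no vertex of $K$, and an edge \emph{touches} $K$ if it has an endpoint in $K$.

We use the FKG and BK inequalities freely; see \cite{Gr}. We also use the fact that a cluster, finite or not, can be explored by inspecting only the edges that touch it. Given the result, the other edges keep their original law.

Let $\PP_c$ be critical percolation and $\tau(x)=\PP_c(0\lr x)$. Let $G$ be the fundamental solution of $-\Delta$ on $\RR^d$. By \cite{HHS,Ha,FH} and \cite{KN}, there is $A>0$ such that
\begin{gather}
\tau(x)=(A+o(1))\,G(x)\quad\text{as }x\to\infty,\label{twopoint}\\
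\PP_c(0\lr\Lambda_r^c)\lesssim r^{-2}.\label{onearm}
\end{gather}
Let $\tau_B(x,y)$ be the critical probability of a connection inside $B$. For $\mathbb H=\{x_1\geq0\}$, the main theorem of \cite{PS} gives $\tau_{\mathbb H}(x,y)\lesssim(1+x_1)(1+y_1)\jap{x-y}^{-d}$. Applying this to each face of a box $B$, we get, uniformly in $B$ and $b\in B$,
\begin{equation}\label{half}
\tau_B(b,z)\lesssim\jap{b-z}^{1-d}\quad(z\in\partial B),\qquad \sum_{z\in\partial B}\tau_B(b,z)\lesssim1.
\end{equation}
We will often use the elementary estimate
\begin{equation}\label{conv}
\sum_w\jap{x-w}^{-i}\jap w^{-j}\lesssim\jap x^{d-i-j}\qquad(i,j<d<i+j).
\end{equation}

\subsection{The incipient infinite cluster}
A cylinder event is an event depending on finitely many edges.

\begin{theorem}[\cite{CCHS}]\label{iic}
There is a probability measure $\QQ$ such that, for every cylinder event $E$,
$$\lim_{n\to\infty}\ \sup_{Z,D}\big|\PP_c(E\mid 0\lr Z\off D)-\QQ(E)\big|=0.$$
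The supremum is over all $Z,D\subset\Lambda_n^c$ for which the conditioning event has positive probability.
\end{theorem}

Let $\QQ_b$ be the translate of $\QQ$ rooted at $b$. For a finite set $K\not\ni b$, let $E_K$ be the event that all edges touching $K$ are closed. Put $F(b,K)=\QQ_b(E_K)/\PP_c(E_K)$, and put $F(b,K)=0$ if $b\in K$. Theorem~\ref{iic}, applied to $E_K$, says that
\begin{equation}\label{avoid}
\frac{\PP_c(b\lr Z\off D\cup K)}{\PP_c(b\lr Z\off D)}\longrightarrow F(b,K)
\end{equation}
uniformly as $Z$ and $D$ recede to infinity. In particular $0\leq F\leq 1$, and $F$ decreases in $K$. For infinite $K$ we define $F(b,K)$ as the infimum over finite subsets.

Let $K_\ell(a)$ be the set of vertices joined to $a$ inside $\Lambda_\ell(a)$ in the critical configuration, and let $q_\ell(K)=\QQ(K_\ell(0)=K)$.

\begin{lemma}\label{twoends}
For fixed $b$ and $\ell$, and fixed finite sets $K$ and $K'$,
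$$\lim_{z\to\infty}\frac{\PP_c\big(b\lr z\off K,\ K_\ell(z)=z+K'\big)}{A\,G(z)}=F(b,K)\,q_\ell(K').$$
\end{lemma}
\begin{proof}
If $b$ is not in the infinite component of $K^c$, both sides vanish. Otherwise, apply Theorem~\ref{iic} at the root $z$, with $Z=\{b\}$ and $D=K$. Then use \eqref{avoid} and \eqref{twopoint}.
\end{proof}

For $z\in\Lambda_\ell$, let $E_{\ell,z}$ be the cylinder event $\{z\notin K_\ell(0),\ z\lr\Lambda_\ell^c\}$.

\begin{lemma}\label{local}
For fixed $z$ we have $\QQ(E_{\ell,z})\to0$ as $\ell\to\infty$.
\end{lemma}
\begin{proof}
On $E_{\ell,z}\cap\{0\lr x\}$ take an open path $\pi$ from $0$ to $x$, and an open path from $z$ stopped on leaving $\Lambda_\ell$. Either they are edge-disjoint, or the second first meets $\pi$ at some $w\in\Lambda_\ell\setminus K_\ell(0)$. In the latter case $\pi$ leaves $\Lambda_\ell$ before reaching $w$. Apply BK, divide by $\tau(x)$ and let $x\to\infty$, to get
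$$\QQ(E_{\ell,z})\leq\PP_c(z\lr\Lambda_\ell^c)+\sum_w\tau(z-w)\,\PP_c(0\lr w,\ 0\lr\Lambda_\ell^c).$$
This tends to zero by \eqref{onearm} and dominated convergence.
\end{proof}

\subsection{The constant $\beta$}
We define
\begin{equation}\label{beta}
\gamma=\sum_{b\sim0}\int F(b,\cC(0))\,d\QQ,\qquad \beta=\frac{A\gamma}{1-p_c}.
\end{equation}
Since $K_\ell(0)$ increases to $\cC(0)$,
\begin{equation}\label{gammal}
\gamma_\ell:=\sum_{b\sim0}\ \sum_{K\subset\Lambda_\ell}q_\ell(K)F(b,K)\ \downarrow\ \gamma\qquad\text{as }\ell\to\infty.
\end{equation}

\begin{lemma}
The constant $\gamma$ is positive.
\end{lemma}
\begin{proof}
The tree graph bound, applied to $\{0\lr z\text{ in }\Lambda_n\}\cap\{0\lr x\}$ with $x\to\infty$ and then $n\to\infty$, gives $\QQ(0\lr z)\leq(\tau*\tau)(z)$. By BK and \eqref{avoid} we have $F(v,K)\geq1-\sum_{z\in K}\tau(z-v)$. Hence, by \eqref{conv}, for some distant $v$,
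$$\int F(v,\cC(0))\,d\QQ\geq1-(\tau*\tau*\tau)(v)>0.$$

When $F(v,\cC(0))>0$, follow a lattice path from $v$ to $0$. Let $a$ be its first vertex in $\cC(0)$, and let $b$ be the preceding one. By FKG, $F(b,\cC(0))\geq p_c^kF(v,\cC(0))$, where $k$ is the length of the path. So for some fixed $a\sim b$ the event $\{0\lr a,\ F(b,\cC(a))>0\}$ has positive $\QQ$-probability.

The measures $\QQ$ and $\QQ_a$ agree on $\{0\lr a\text{ in }\Lambda_n\}$ for each $n$. Indeed, $0\lr x$ and $a\lr x$ are equivalent there, and $\tau(x-a)/\tau(x)\to1$. Thus $\int F(b,\cC(a))\,d\QQ_a>0$, and we translate by $-a$.
\end{proof}

\section{The inverse square potential}

In this section $\kappa<(\frac{d-2}2)^2$. The roots of $t(d-2-t)=\kappa$ are $\alpha$ and $d-2-\alpha$. We fix exponents with
\begin{equation}\label{pm}
0<\alpha_-<\alpha<\alpha_+<\frac{d-2}2,\qquad 2\alpha_+-\alpha_-<d-4.
\end{equation}
Since $\frac{d-2}2<d-4$, these conditions hold whenever $\alpha_\pm$ are close enough to $\alpha$.

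\subsection{Homogeneous functions}
We separate variables in the usual way; see for example \cite[Section 4]{HL}. Let $\phi>0$ satisfy $(\Delta_{\mathbb S^{d-1}}+V)\phi=\kappa\phi$, and put $h_t(x)=|x|^{-t}\phi(x/|x|)$. Then
\begin{equation}\label{sep}
Hh_t=\big(t(d-2-t)-\kappa\big)|x|^{-2}h_t.
\end{equation}
Given $R,C_1>0$, let $\tilde G(x)=G(x)$ for $|x|>R$, and $\tilde G(x)=C_1$ for $|x|\leq R$.

\begin{lemma}\label{contract}
There is $\theta<1$, independent of $R$ and $C_1$, such that for $t\in\{\alpha_+,d-2-\alpha_+\}$,
$$\limsup_{x\to\infty}\frac1{h_t(x)}\sum_{z\in\ZZ^d\setminus\{0\}}\tilde G(x-z)\cV(z)h_t(z)\leq\theta.$$
\end{lemma}
\begin{proof}
The coefficient in \eqref{sep} is positive, so $\cV h_t\leq-\theta\Delta h_t$ for some $\theta<1$. As $0<t<d-2$, we have $h_t=G*(-\Delta h_t)$. Therefore $G*(\cV h_t)\leq\theta h_t$.

The terms with $|x-z|\leq R$ contribute $O(|x|^{-2})h_t(x)$. After scaling by $|x|$, the others form a Riemann sum of mesh $1/|x|$ for this convolution. The integrand is bounded by integrable powers near $0$, $x/|x|$ and infinity, so the sums converge uniformly in $x/|x|$.
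\end{proof}

\begin{lemma}\label{liouville}
Suppose that $0\leq U(x)\lesssim|x|^{-\alpha_-}$ and $U\geq G*(\cV U)$ almost everywhere on $\RR^d$. Then $U=0$ almost everywhere.
\end{lemma}
\begin{proof}
Otherwise $W=G*(\cV U)$ is positive, $W\leq U$, and $HW\geq0$ in distributions away from the origin. Put
$$f(r)=r^\alpha\int_{\mathbb S^{d-1}}W(r\xi)\phi(\xi)\,d\xi.$$
Integrating $HW\geq0$ against $\phi$, and using $\alpha(d-2-\alpha)=\kappa$, gives $(r^{d-1-2\alpha}f')'\leq0$. So $f$ is a positive concave function of the variable $r^{-(d-2-2\alpha)}\in(0,\infty)$, and hence is nondecreasing in that variable. It is therefore bounded away from zero as $r\to0$. This contradicts $f(r)\lesssim r^{\alpha-\alpha_-}$.
\end{proof}

\subsection{A family of kernels}
Let $\varrho(x,y)$ be the larger of $\jap x/\jap y$ and $\jap y/\jap x$. Note that $\varrho(x,y)\leq\jap{x-y}$. For $0\leq j\leq d-2$ put
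$$\Phi_j(x,y)=\jap{x-y}^{-j}\big(\jap x+\jap y\big)^{j+2-d}\varrho(x,y)^{\alpha_+}.$$
These kernels increase with $j$. We have $\Phi_{d-2}(x,y)=g(x-y)\varrho(x,y)^{\alpha_+}$ and
\begin{equation}\label{min}
\Phi_0(x,y)\asymp\min_{t\in\{\alpha_+,\,d-2-\alpha_+\}}\jap x^{-t}\jap y^{t+2-d}.
\end{equation}

\begin{lemma}\label{kernels}
For $0\leq j\leq d-2$ with $j\neq2$,
$$\sum_wg(x-w)\jap w^{-2}\Phi_j(w,y)\lesssim\Phi_{\max(j-2,0)}(x,y).$$
\end{lemma}
\begin{proof}
Where $|w-y|>|y|/2$ we have $\Phi_j\lesssim\Phi_0$. This part of the sum is $O(\Phi_0(x,y))$, by \eqref{min} and \eqref{conv}. The rest is at most a constant times
$$\jap y^{j-d}\sum_{|w-y|\leq|y|/2}g(x-w)\jap{w-y}^{-j}.$$
If $|x-y|>|y|$, this is $O(g(x-y))=O(\Phi_0(x,y))$. Otherwise $\jap x+\jap y\asymp\jap y$. The last sum is then $O(\jap{x-y}^{2-j})$ for $j>2$, and $O(\jap y^{2-j})$ for $j<2$.
\end{proof}

\section{The upper bound on the two-point function}\label{sec:upper}

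\subsection{The extra edges}
Let $\omega$ be a critical configuration. Let $\sigma$ be an independent configuration with edge probabilities $s_e=(p_e-p_c)/(1-p_c)$. We realise $\PP$ by calling the edges of $\omega\cup\sigma$ open. This is independent percolation on a graph with doubled edges, so BK applies to the pair $(\omega,\sigma)$. By \eqref{model} and \eqref{beta},
\begin{equation}\label{s}
A\gamma\,s_{ab}=(1+o(1))\,\cV(a)\qquad(a\sim b,\ a\to\infty).
\end{equation}
From now on $\cC(x)$ and $\lr$ refer to $\omega\cup\sigma$, except under $\PP_c$, while $K_\ell(a)$ always refers to $\omega$. Put $T(x,y)=\PP(x\lr y)$. We write $T^K$ and $T_B$ for the probabilities of connection off $K$ and inside $B$.

The first lemma holds for every value of $\kappa$.

\begin{lemma}\label{arm}
If $\|v\|_\infty=N\geq1$, then $\PP(v\lr\Lambda_{N/2}(v)^c)\lesssim N^{-2}$.
\end{lemma}
\begin{proof}
We may assume that $N$ is large. Let $n=\epsilon N$ and $B=\Lambda_n(v)$. For a small fixed $\epsilon\leq\frac12$ and every $w$,
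$$\sum_{a\in B}\sum_{b\sim a}\tau(a-w)s_{ab}\leq Cn^2N^{-2}\leq\tfrac12.$$
Take an open path from $v$, stopped on leaving $B$. Its edges outside $\omega$ cut it into $\omega$-open pieces $\pi_0,\pi_1,\dots$. For some $j$, the ends of $\pi_j$ are at $\ell^\infty$-distance more than $\frac n2(j+1)^{-2}-L$. By BK and \eqref{onearm}, the probability of this is at most $C\sum_j2^{-j}(j+1)^4n^{-2}$.
\end{proof}

Until Section~\ref{sec:proofs} we assume $\kappa<(\frac{d-2}2)^2$ and \eqref{pm}.

\subsection{Chains of critical clusters}
Let $T'$ be the two-point function obtained by removing from $\sigma$ all edges that touch the ball $\{|z|\leq R_0\}$.

\begin{proposition}\label{chain}
Let $\delta>0$. There are $R$ and $C_1$ such that, for all sufficiently large $R_0$,
$$T'(x,y)\leq4A\sum_{m\geq0}\big(\cA^m\tilde G(\cdot-y)\big)(x),\qquad
\cA f(x)=(1+\delta)^2\sum_{|z|>R_0}\tilde G(x-z)\cV(z)f(z).$$
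\end{proposition}

\begin{proof}
By \eqref{gammal} we can choose $\ell$, and then $\eta\in(0,1)$, so that
$$\bar\gamma:=\sum_{b\sim0}\ \sum_{K\subset\Lambda_\ell}\big(q_\ell(K)+\eta\big)\big(F(b,K)+\eta\big)\leq(1+\delta)\gamma.$$
By Lemma~\ref{twoends} there is $R>10d(\ell+L)$ such that
\begin{equation}\label{step}
\begin{aligned}
\PP_c\big(b\lr z\off K,\ K_\ell(z)=z+K'\big)&\leq\big(F(b,K)+\eta\big)\big(q_\ell(K')+\eta\big)AG(z),\\
\PP_c(b\lr z\off K)&\leq2\big(F(b,K)+\eta\big)AG(z)
\end{aligned}
\end{equation}
whenever $|z|>R$, $\|b\|_1\leq L$ and $K,K'\subset\Lambda_\ell$. The set $K$ may be empty.

\emph{Erasing loops.} Suppose that $x\lr y$. Contract the $\omega$-clusters and choose a path in the resulting graph. This gives distinct oriented $\sigma$-edges $e_1,\dots,e_k$ which join $k+1$ distinct $\omega$-clusters in succession. Let $a_i$ be the initial vertex of $e_i$, and put $a_0=x$ and $a_{k+1}=y$.

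Start from the index $0$. From an index $i\leq k$, move to the largest $j>i$ with $|a_j-a_i|\leq R$ if there is one, and to $i+1$ otherwise. Denote the retained points by $z_0=x,z_1,\dots,z_m,z_{m+1}=y$, and the retained edges by $(z_i,b_i)$ for $1\leq i\leq m$. Put $b_0=x$.

Call step $i$ \emph{long} if $|z_{i+1}-z_i|>R$, and \emph{short} otherwise. The construction has two properties:
\begin{enumerate}
\item[(a)] $|z_i-z_j|>R$ whenever $|i-j|\geq2$;
\item[(b)] for each long step $i$, the vertices $b_i$ and $z_{i+1}$ lie in one $\omega$-cluster, and different long steps have different clusters.
\end{enumerate}
So $T'(x,y)$ is at most the sum, over sequences satisfying (a), of $\prod_{i=1}^m s_{z_ib_i}$ times the $\PP_c$-probability of (b).

\emph{The probability of \textup{(b)}.} Call an index $i\in\{1,\dots,m\}$ \emph{isolated} if steps $i-1$ and $i$ are both long. For such $i$ let $K_i=K_\ell(z_i)$, and let $W_i$ be the set of vertices outside $K_i$ joined to $K_i$ by an edge of $\omega$. For all other indices, including $0$ and $m+1$, put $K_i=\emptyset$ and $W_i=\{z_i\}$.

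The event that $(K_i,W_i)$ takes a given value depends only on the edges touching $K_i$. By (a), an isolated point is at distance more than $R$ from every other $z_j$. So these events are independent for different $i$. Condition on them.

For a long step $i$, take an $\omega$-open path from $b_i$ to $z_{i+1}$. If $i+1$ is isolated, stop the path just before it first enters $K_{i+1}$. In either case it ends in $W_{i+1}$. By (b) these paths are disjoint and avoid all the sets $K_j$, so they use only unconditioned edges. By BK, the conditional probability of (b) is at most
$$\prod_{i\text{ long}}\PP_c(b_i\lr W_{i+1}\off K_i\cup K_{i+1}).$$
For isolated $i+1$, multiply the $i$th factor by the probability of the value $(K_{i+1},W_{i+1})$ and sum over $W_{i+1}$. The result is exactly
$$\PP_c\big(b_i\lr z_{i+1}\off K_i,\ K_\ell(z_{i+1})=K_{i+1}\big).$$
We can therefore apply \eqref{step} to every long step.

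\emph{Summation.} Sum over the $K_i$ and the $b_i$. Let $n_0$ be the degree of the lattice, and let $\bar s(z)=\max_{b\sim z}s_{zb}$. An isolated index contributes at most $\bar\gamma\bar s(z_i)$, and any other index in $\{1,\dots,m\}$ at most $4n_0\bar s(z_i)$. The indices $0$ and $m+1$ contribute at most $2$ each. A long step contributes $AG(z_{i+1}-z_i)$, and a short step contributes $1$.

Every index in $\{1,\dots,m\}$ which is not isolated is an end of a short step. Taking $C_1=A^{-1}\max(1,4n_0/\gamma)^2$, we find that the weight of $(z_1,\dots,z_m)$ is at most
$$4A\prod_{i=1}^mA\bar\gamma\,\bar s(z_i)\prod_{i=0}^m\tilde G(z_{i+1}-z_i).$$
Only points with $|z_i|>R_0$ occur for $1\le i\le m$. For large $R_0$, \eqref{s} gives $A\bar\gamma\bar s\leq(1+\delta)^2\cV$ at such points.
\end{proof}

\subsection{Summing the series}

\begin{theorem}\label{upper}
For all $x,y\in\ZZ^d$ we have $T(x,y)\lesssim\Phi_{d-2}(x,y)=g(x-y)\varrho(x,y)^{\alpha_+}$.
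\end{theorem}
\begin{proof}
Choose $\delta$ with $(1+\delta)^2\theta<1$, and take $R$ and $C_1$ from Proposition~\ref{chain}. By Lemma~\ref{contract}, for large $R_0$ there is $\theta'<1$ such that $\cA h_t\leq\theta'h_t$ on $\{|x|>R_0\}$, for both values of $t$ in \eqref{min}. Since $\cA f$ depends only on the values of $f$ on that set, it follows that
\begin{equation}\label{geom}
\cA^m\Phi_0(\cdot,y)\leq C(\theta')^m\,\Phi_0(\cdot,y)
\end{equation}
on all of $\ZZ^d$, with $C$ independent of $m$ and $y$.

Now $\tilde G(\cdot-y)\lesssim\Phi_{d-2}(\cdot,y)$. Apply Lemma~\ref{kernels} repeatedly, using $\Phi_2\leq\Phi_3$ if the index $2$ occurs. The first $d$ terms of the series in Proposition~\ref{chain} are $O(\Phi_{d-2})$, and the term $m=d$ is $O(\Phi_0)$. By \eqref{geom}, $T'\lesssim\Phi_{d-2}$.

Finally, let $S$ be the finite set of endpoints of edges touching $\{|z|\leq R_0\}$. Cutting a path at its first and last visits to $S$ gives
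$$T(x,y)\leq T'(x,y)+\sum_{z,z'\in S}T'(x,z)T'(z',y).$$
The last sum is $O((\jap x\jap y)^{2-d+\alpha_+})$, which is $O(\Phi_0(x,y))$ by \eqref{min}.
\end{proof}

\subsection{Exits from a box}
Let $B$ be a box and $v\in B$. Cutting a path at its last edge outside $\omega$ gives
\begin{equation}\label{last}
T_B(v,z)\leq\tau_B(v,z)+\sum_{a,b\in B,\ a\sim b}T(v,a)\,s_{ab}\,\tau_B(b,z).
\end{equation}
With \eqref{half} and Theorem~\ref{upper}, this yields
\begin{equation}\label{exits}
\sum_{z\in\partial\Lambda_N}T_{\Lambda_N}(0,z)\lesssim1+\sum_{a\in\Lambda_N}\jap a^{\alpha_+-d}\lesssim N^{\alpha_+}.
\end{equation}

For $r\geq1$ define
$$Y_r=\Lambda_{2r}\setminus\Lambda_{r/2},\qquad u_r(v)=\sum_{x\in Y_r}T(v,x)=\EE|\cC(v)\cap Y_r|.$$
Theorem~\ref{upper} and the bound $T(v,x)\geq\tau(x-v)$ show that
\begin{equation}\label{ur}
u_r(v)\lesssim r^2\min_{t\in\{\alpha_+,\,d-2-\alpha_+\}}\Big(\frac r{\jap v}\Big)^t,\qquad u_r(v)\asymp r^2\ \text{ when }\jap v\asymp r.
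\end{equation}
If $v\in B$ and $B\cap Y_r=\emptyset$, then BK gives
\begin{equation}\label{SL}
u_r(v)\leq\sum_{z\in\partial B}T_B(v,z)u_r(z).
\end{equation}

\begin{lemma}\label{mean}
If $\|v\|_\infty=N$ is large, then $u_r(v)\lesssim N^{-d}\sum_{y\in Y_N}u_r(y)$, uniformly in $r$.
\end{lemma}
\begin{proof}
If $\Lambda_{N/4}(v)$ meets $Y_r$, then $r\asymp N$ and both sides have order $N^2$. Otherwise take $B=\Lambda_n(v)\subset Y_N$, with $N/8\leq n\leq N/4$. For $z\in\partial B$, estimates \eqref{last}, \eqref{half} and \eqref{conv} give
$$T_B(v,z)\lesssim N^{1-d}+N^{-2}\sum_ag(v-a)\jap{a-z}^{1-d}\lesssim N^{1-d}.$$
Insert this in \eqref{SL} and average over the integers $n$.
\end{proof}

\section{The growth of clusters}\label{sec:lower}

\subsection{Avoiding a finite set}
We first transfer the lower bound in \eqref{avoid} to the perturbed model.

\begin{lemma}\label{transfer}
Given a finite set $K$ and $\eta>0$, there is $n_1$ such that
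$$T^{b+K}(b,x)\geq\big(F(0,K)-\eta\big)T(b,x)\qquad\text{whenever }|b|,|x-b|\geq n_1.$$
\end{lemma}
\begin{proof}
We may assume $F(0,K)>\eta$. Let $B=\Lambda_n(b)$ and $x\notin B$. Let $D$ be the open cluster of $x$ in $B^c$, and let $Z$ be the set of vertices of $B$ joined to $D$ by an open edge. Both sets avoid $\Lambda_{n-L}(b)$. Condition on the edges touching $D$ and apply \eqref{avoid}. For $n$ large, depending only on $K$ and $\eta$, we obtain
$$T^{b+K}(b,x)\geq\big(F(0,K)-\eta/2\big)\,\PP(b\lr Z\off D\text{ in }\omega).$$

An open path from $b$ to $x$ first enters $D$ from a vertex $z\in Z$. Either the path up to $z$ lies in $\omega$, or it has a first edge $(a,a')$ outside $\omega$. Hence, by BK,
$$T(b,x)\leq\PP(b\lr Z\off D\text{ in }\omega)+\sum_{a\sim a'}\ \sum_{z\in B}\tau(a-b)\,s_{aa'}\,T(a',z)\,T(z,x).$$
By FKG, $T(a',z)\leq C_nT(a,b)$ and $T(z,x)\leq C_nT(b,x)$. So Theorem~\ref{upper} bounds the double sum by
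$$C_nT(b,x)\sum_a\jap{a-b}^{4-2d+\alpha_+}\jap a^{-2}.$$
Since $\alpha_+<d-4$, the last sum tends to zero as $b\to\infty$.
\end{proof}

Write $u_r^K(b)=\sum_{x\in Y_r}T^K(b,x)$. There are boundedly many terms with $|x-b|<n_1$. For large $b$ they occur only when $r\asymp|b|$, and then $u_r(b)\asymp|b|^2$. Therefore
\begin{equation}\label{transferu}
u_r^{b+K}(b)\geq\big(F(0,K)-o(1)\big)u_r(b)\qquad\text{as }b\to\infty,\text{ uniformly in }r.
\end{equation}

\subsection{The supersolution inequality}

\begin{proposition}\label{super}
Let $N\to\infty$ along a sequence. For each $N$ let $u$ be a positive multiple of some $u_r$, and suppose that
\begin{equation}\label{apriori}
u(z)\lesssim(N/\jap z)^{\alpha_-}\qquad(z\in\ZZ^d),
\end{equation}
uniformly in $N$. Fix $M>1$, and let $\Omega=\{z\in\ZZ^d:N/M\leq|z|\leq MN\}$. Then, uniformly for $y\in\Omega$,
$$u(y)\geq\sum_{b\in\Omega,\ |b-y|\geq N/M}G(y-b)\cV(b)u(b)-o(1).$$
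\end{proposition}

\begin{proof}
Constants in this proof may depend on $M$. Let $J_a$ be the event that $y\lr a$ in $\omega$. For an oriented edge $(a,b)$, let $\cC'$ be the cluster of $y$ after $ab$ is removed from $\sigma$. Consider the event
$$J_a\cap\{ab\in\sigma\}\cap\{b\lr x\off\cC'\}.$$
On this event $y\lr x$, and $(a,b)$ is the first pivotal edge for that connection which is not in $\omega$. So these events are disjoint for different $(a,b)$. Condition on $\cC'$, use $\cC'\subset\cC(y)$, and sum over $x\in Y_r$. This gives
\begin{equation}\label{first}
u(y)\geq\sum_{(a,b)}s_{ab}\,\EE\big[1_{J_a}\,u^{\cC(y)}(b)\big].
\end{equation}
We keep only the edges with $b\in\Omega$ and $|b-y|\geq N/M$. For these, $\sum s_{ab}\lesssim N^{d-2}$.

Fix $\ell>k\geq1$. On $J_a$ we have $K_\ell(a)\subset\cC(y)$. By BK, the expectation in \eqref{first} is at least
\begin{equation}\label{split}
\EE\big[1_{J_a}\,u^{K_\ell(a)}(b)\big]-\sum_zP(z)T(b,z)u(z),\qquad P(z)=\PP\big(J_a,\ z\in\cC(y)\setminus K_\ell(a)\big).
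\end{equation}

\emph{The main term.} By Lemma~\ref{twoends},
$$\PP\big(J_a,\ K_\ell(a)=a+K\big)=\big(q_\ell(K)+o(1)\big)AG(y-b).$$
Combining this with \eqref{transferu}, \eqref{s} and \eqref{gammal}, we get
$$\sum_{a\sim b}s_{ab}\,\EE\big[1_{J_a}\,u^{K_\ell(a)}(b)\big]\geq\Big(\frac{\gamma_\ell}\gamma-o(1)\Big)G(y-b)\cV(b)u(b).$$
Here $\gamma_\ell\geq\gamma$, and the sum of $G(y-b)\cV(b)u(b)$ over $b$ is bounded. It remains to show that the subtracted term in \eqref{split} is small compared with $N^{2-d}$.

\emph{The error term.} An open path from $z$ first meets a given $\omega$-open path from $y$ to $a$ at some vertex $w$. Thus
$$P(z)\lesssim\sum_wg(y-w)g(w-a)T(w,z).$$
One of $|w-y|$ and $|w-a|$ is at least a constant times $N+|w|$, so
$$g(y-w)g(w-a)\lesssim N^{4-d}\jap w^{-2}\big(g(y-w)+g(a-w)\big).$$
Theorem~\ref{upper} and Lemma~\ref{kernels} now give
\begin{equation}\label{P}
P(z)\lesssim N^{4-d}\big(\Phi_{d-4}(y,z)+\Phi_{d-4}(a,z)\big).
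\end{equation}
We divide the sum over $z$ in \eqref{split} into four regions. In the first three we use \eqref{P}, Theorem~\ref{upper} and \eqref{apriori}.

The region $|z|\leq N/(4M)$ contributes at most a constant times
$$N^{8-3d}\sum_{|z|\leq N/(4M)}\Big(\frac N{\jap z}\Big)^{2\alpha_++\alpha_-}\lesssim N^{8-3d}N^{3(d-2)/2}=N^{2-d}N^{3-d/2}.$$
Here we used $2\alpha_++\alpha_-<3(d-2)/2$ and $3(d-2)/2>d$.

By the last condition in \eqref{pm}, the region $|z|\geq4MN$ contributes at most a constant times
$$N^{8-3d}\sum_{|z|\geq4MN}\Big(\frac{|z|}N\Big)^{4-2d+2\alpha_+-\alpha_-}\lesssim N^{2-d}N^{6-d}.$$

The remaining $z$ with $|z-a|>k$ contribute at most a constant times
$$N^{2-d}\sum_{|z-a|>k}\big(\jap{z-y}^{4-d}+\jap{z-a}^{4-d}\big)g(z-a)\lesssim N^{2-d}\big(N^{6-d}+k^{6-d}\big).$$

Finally let $|z-a|\leq k$, so that $T(b,z)u(z)\lesssim1$. On the event defining $P(z)$, either an edge of $\sigma$ touches $\Lambda_\ell(a)$, or $\omega$ lies in the translate by $a$ of $E_{\ell,z-a}$. The first alternative is independent of $J_a$ and has probability $O(\ell^dN^{-2})$. By Theorem~\ref{iic},
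$$P(z)\lesssim N^{2-d}\big(\QQ(E_{\ell,z-a})+o(1)\big).$$

Altogether, the subtracted terms contribute to \eqref{first} at most
$$C\Big(k^{6-d}+\sum_{|z|\leq k}\QQ(E_{\ell,z})\Big)+o(1),$$
with $C$ independent of $k$ and $\ell$. Let $N\to\infty$, then $\ell\to\infty$ using Lemma~\ref{local}, and then $k\to\infty$.
\end{proof}

\subsection{A uniform ratio bound}

\begin{theorem}\label{ratio}
We have $u_r(v)\lesssim\jap v^{-\alpha_-}u_r(0)$, uniformly in $r\geq1$ and $v\in\ZZ^d$.
\end{theorem}
\begin{proof}
By \eqref{ur}, the function $\jap v^{\alpha_-}u_r(v)$ tends to zero at infinity. Let $v_r$ be a point where it is largest. It suffices to show that $v_r$ stays bounded, since FKG then gives $u_r(v_r)\lesssim u_r(0)$.

Suppose that $N=\|v_r\|_\infty\to\infty$ along a sequence. The functions $u=u_r/u_r(v_r)$ satisfy \eqref{apriori}. Along a subsequence, $u(\lfloor N\xi\rfloor)$ converges weak-$*$ in $L^\infty$ on compact subsets of $\RR^d\setminus\{0\}$. The limit $U$ satisfies $0\leq U(\xi)\lesssim|\xi|^{-\alpha_-}$. Since $u(v_r)=1$, Lemma~\ref{mean} shows that $U$ is not zero.

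Pair the inequality of Proposition~\ref{super} with a nonnegative test function of $y/N$, and let $N\to\infty$. The rescaled kernel is bounded and continuous on the region of summation, so we may pass to the limit. Letting $M\to\infty$ then gives $U\geq G*(\cV U)$ almost everywhere. This contradicts Lemma~\ref{liouville}.
\end{proof}

\subsection{Proofs of main results}\label{sec:proofs}
The tree graph inequality bounds the second moment of $|\cC(y)\cap Y_r|$ by $\sum_vT(y,v)u_r(v)^2$. Hence
\begin{equation}\label{second}
\PP(y\lr Y_r)\geq\frac{u_r(y)^2}{\sum_vT(y,v)u_r(v)^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Whenever $\kappa<(\frac{d-2}2)^2$, the BK inequality, \eqref{exits} and Lemma~\ref{arm} give
\begin{equation}\label{armupper}
\PP(0\lr\Lambda_{2N}^c)\leq\sum_{z\in\partial\Lambda_N}T_{\Lambda_N}(0,z)\,\PP(z\lr\Lambda_{2N}^c)\lesssim N^{\alpha_+-2}.
\end{equation}
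If $\kappa<2(d-4)$ then $\alpha<2$, and we can take $\alpha_+<2$. So $\cC(0)$ is almost surely finite. By FKG the same holds at every vertex.

(ii) Let $X_N$ be the number of vertices of $Y_N$ in infinite clusters. Lemma~\ref{arm} gives $\PP(v\lr\infty)\lesssim\jap v^{-2}$, and hence the asserted upper bound. We claim that for every $\epsilon>0$ and all large $N$,
\begin{equation}\label{density}
\EE X_N\gtrsim N^{d-2-\epsilon}.
\end{equation}
Together with Kolmogorov's zero-one law, this proves (ii).

Multiplying all the differences $p_e-p_c$ by a factor in $(0,1]$ can only decrease $\EE X_N$. The eigenvalue $\kappa$ depends continuously on this factor and tends to zero with it. So in proving \eqref{density} we may assume that $\kappa<(\frac{d-2}2)^2$ and $2<\alpha<d/3$. Take $\alpha_\pm$ so close to $\alpha$ that \eqref{pm} holds and
$$2\alpha_--\alpha_+>2,\qquad 2\alpha_-+\alpha_+<d,\qquad 2(\alpha_+-\alpha_-)<\epsilon.$$
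For $y\in Y_N$, Theorems~\ref{upper} and~\ref{ratio} give
\begin{equation}\label{denom}
\sum_vT(y,v)u_r(v)^2\lesssim u_r(0)^2\sum_v\Phi_{d-2}(y,v)\jap v^{-2\alpha_-}\lesssim u_r(0)^2N^{2-2\alpha_-}.
\end{equation}
The first condition on $\alpha_\pm$ controls the region $|v|\gg N$, and the second controls $|v|\ll N$.

For $r>4N$, apply \eqref{SL} with $B=\Lambda_N$, then \eqref{exits}, and then Lemma~\ref{mean}. The boxes used in the proof of that lemma lie in $Y_N$ for every $v\in\partial\Lambda_N$. We obtain
$$u_r(0)\lesssim N^{\alpha_+}\max_{\partial\Lambda_N}u_r\lesssim N^{\alpha_+-d}\sum_{y\in Y_N}u_r(y).$$
By Cauchy--Schwarz, $\sum_{y\in Y_N}u_r(y)^2\gtrsim N^{d-2\alpha_+}u_r(0)^2$. Now \eqref{second} and \eqref{denom} give
$$\sum_{y\in Y_N}\PP(y\lr Y_r)\gtrsim N^{d-2-2(\alpha_+-\alpha_-)},$$
uniformly in $r$. Letting $r\to\infty$ proves \eqref{density}.

(iii) We return to the original probabilities, for which \eqref{density} and Theorem~\ref{upper} both hold. By BK,
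$$\PP(y\lr\infty,\ y'\lr\infty)\leq\PP(y\lr\infty)\,\PP(y'\lr\infty)+T(y,y').$$
So the variance of $X_N$ is $O(N^{d+2})$. Since $d>6$, we can choose $\epsilon$ with $d-2-\epsilon>(d+2)/2$. By Chebyshev's inequality, $X_N>N^{(d+2)/2}$ with probability tending to one.

Fix $n$. By Theorem~\ref{upper}, the expected number of vertices of $Y_N$ connected to $\Lambda_n$ is $O(N^{2+\alpha_+})$, and $2+\alpha_+<(d+2)/2$. Hence, with probability tending to one as $N\to\infty$, some infinite cluster misses $\Lambda_n$. This event does not depend on $N$, so it has probability one. As $n$ is arbitrary, there are almost surely infinitely many infinite clusters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exponents}]
Take $v\in Y_r$ in Theorem~\ref{ratio}. With \eqref{ur}, this gives $u_r(0)\gtrsim r^{2+\alpha_-}$. Theorem~\ref{upper} gives $\EE|\cC(0)\cap\Lambda_r|\lesssim r^{2+\alpha_+}$. Since $Y_{r/2}\subset\Lambda_r$, letting $\alpha_\pm\to\alpha$ proves the first formula.

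If $\alpha>2$, then $\PP(0\lr\infty)>0$ by Theorem~\ref{main}(ii) and FKG, and the second formula follows. If $\alpha\leq2$, its upper bound is \eqref{armupper}. For the lower bound, \eqref{ur} and Theorem~\ref{upper} give
$$\sum_vT(0,v)u_r(v)^2\lesssim r^{4+2\alpha_+}\sum_{|v|\leq r}\jap v^{2-d-\alpha_+}+r^{2d-2\alpha_+}\sum_{|v|>r}|v|^{3(2-d+\alpha_+)}.$$
The last sum converges because $3\alpha_+<3(d-2)/2<2d-6$. As $\alpha_+$ can be taken arbitrarily close to $\alpha$, the left side is at most $r^{6+\alpha+o(1)}$. By \eqref{second}, $\PP(0\lr Y_r)\geq r^{\alpha-2-o(1)}$. It remains to note that $Y_{2r}\subset\Lambda_r^c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{powers}]
For $\lambda=2$, apply Theorem~\ref{main} with $V=\kappa=\beta c$. For $\lambda\neq2$, compare the probabilities outside a finite set with those for $\lambda=2$ and a suitably small or large $c$. The existence of an infinite cluster is an increasing event, and it is unaffected by finitely many edges.
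\end{proof}

\end{document}
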